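\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{\dot{C}^{0,\omega}}
\newcommand{\VC}{\dot{\operatorname{VC}}{}^{0,\omega}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Approximation in H\"older spaces by a linear cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mudarra and Oikari characterized, by three vanishing conditions, the H\"older
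maps between normed spaces that are limits of little H\"older maps with bounded
support. We give a short proof of their theorem, in which the map is multiplied
by the standard radial cutoff. The proof uses no auxiliary results and does not
need the modulus to be doubling. We also derive their Lipschitz and smooth
approximation theorems for this larger class of moduli.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $X$ and $Y$ be normed spaces. Throughout, a \emph{modulus} is a
non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{eq:mod}
 \lim_{t\to\infty}\omega(t)=\infty,\qquad \lim_{t\to0}\frac{t}{\omega(t)}=0.
\end{equation}
For $f:X\to Y$ and distinct $x,y\in X$, put
\[
 \osc^\omega_{(x,y)}(f)=\frac{\|f(x)-f(y)\|_Y}{\omega(\|x-y\|_X)},\qquad
 \|f\|_{\Ho}=\sup_{x\neq y}\osc^\omega_{(x,y)}(f).
\]
The maps for which this seminorm is finite form the homogeneous H\"older space
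$\Ho(X,Y)$. To decide which of them are limits of maps with bounded support, or
of smooth maps, Mudarra and Oikari \cite{MO} introduced the following subspaces.

\begin{dfn}
A map $f\in\Ho(X,Y)$ belongs to
\begin{align*}
 &\VC_{\op{small}}(X,Y) &&\text{if}\quad
   \lim_{\delta\to0}\ \sup_{\|x-y\|=\delta}\osc^\omega_{(x,y)}(f)=0,\\
 &\VC_{\op{large}}(X,Y) &&\text{if}\quad
   \lim_{\delta\to\infty}\ \sup_{\|x-y\|=\delta}\osc^\omega_{(x,y)}(f)=0,\\
 &\VC_{\op{far}}(X,Y) &&\text{if}\quad
   \lim_{\delta\to\infty}\ \sup_{\min(\|x\|,\|y\|)>\delta}\osc^\omega_{(x,y)}(f)=0.
\end{align*}
The intersection of the three spaces is denoted by $\VC(X,Y)$.
\end{dfn}

On $\R^n$, vanishing conditions of this kind, stated for mean oscillations, were
used to describe the closure of $C_c^\infty$ by Uchiyama \cite{U} in
$\mathrm{BMO}$, and by Guo, He, Wu and Yang \cite{GHWY} for $\omega(t)=t^\alpha$.
Their constructions depend on coverings by cubes. For arbitrary normed spaces,
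the basic result is the bounded support theorem \cite[Theorem 1.2]{MO}, on which
all the descriptions of $\VC$ by approximation in that paper rest.

The proof in \cite{MO}, which is the only one we know in this generality,
truncates the \emph{variable}. It composes $f$ with a map $\tau_M:X\to X$ that
fixes the ball of radius $M$ and folds the rest of the space back towards the
origin with a quadratic profile. Some distant points then land in the region
where the far condition gives no information. This is dealt with by two
preliminary lemmas, a Lipschitz estimate and a separate contraction estimate for
$\tau_M$, and a case analysis in the positions of the image points and in the
distance $\|x-y\|$.

Here we truncate the \emph{values}, so no point is moved. Since $f$ may be
unbounded, we have to control its size where the cutoff varies. To estimate an
increment at distance $t$, we bound $f(x)$ by walking out to $x$ along a ray in
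steps of that same length $t$. For $t\le M$ this takes about $M/t$ steps, while
the cutoff changes by at most $t/M$. These two factors cancel, and no doubling
property of $\omega$ is needed.

Both tools are old. The same cutoffs serve as weights in the theory of
Lipschitz-free spaces, see Aliaga and Perneck\'a \cite[Section 2.2]{AP}, and
Butaev and Dafni \cite[Section 3]{BD} multiply by cutoffs to approximate in the
nonhomogeneous space $\mathrm{bmo}$. Subdividing a segment is the usual way to
show that a minimal modulus of continuity is subadditive. Our observation is
that these two devices suffice for the theorem of \cite{MO}.

\subsection*{Notation}
We write $\|\cdot\|$ for the norm of $X$, $|\cdot|$ for that of $Y$,
$\|f\|_\infty=\sup_X|f|$, and $B(x,r)$ for a closed ball. The subscript
$\op{bs}$ selects the members of a class that have bounded support, and
$C(X,Y)$ is the class of continuous maps. Closures are taken in $\Ho(X,Y)$ with
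respect to its seminorm. Derivatives are Fr\'echet derivatives, and $C^{1,\alpha}$
is the class of functions whose derivative is globally $\alpha$-H\"older. Note
that maps in $\Ho$ are bounded on bounded sets, and that maps in
$\VC_{\op{small}}$ are uniformly continuous.

\subsection{Main results}
For $M>0$ let
\[
 \chi_M(x)=\min\big\{1,\max\{0,\,2-\|x\|/M\}\big\},\qquad x\in X.
\]
This function equals $1$ for $\|x\|\le M$, vanishes for $\|x\|\ge 2M$, and
satisfies
\[
 |\chi_M(x)-\chi_M(y)|\le\min\{1,\|x-y\|/M\}.
\]

\begin{theorem}\label{thm:bs}
For all normed spaces $X,Y$ and every modulus $\omega$,
\[
 \VC(X,Y)=\overline{\VC_{\op{small}}(X,Y)\cap C_{\op{bs}}(X,Y)}.
\]
More precisely, if $f\in\VC(X,Y)$, then $\chi_Mf\in\VC_{\op{small}}\cap
C_{\op{bs}}$ for all large $M$, and $\|f-\chi_Mf\|_{\Ho}\to0$ as $M\to\infty$.
\end{theorem}

The identity is \cite[Theorem 1.2]{MO}, where $\omega$ is assumed in addition to
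be doubling and to tend to $0$ at $0$. Its complete proof is
Section~\ref{sec:bs}.

Section~\ref{sec:smooth} is not needed for Theorem~\ref{thm:bs}. It shows that
the smooth approximation theorems of \cite{MO} also have short proofs that do not
use doubling. We collect them in one statement. Recall that, by Pisier's
theorem \cite{P}, a super-reflexive space has an equivalent norm such that
\begin{equation}\label{eq:norm}
 \|x+z\|^{1+\alpha}+\|x-z\|^{1+\alpha}-2\|x\|^{1+\alpha}\le C\|z\|^{1+\alpha},
 \qquad x,z\in X,
\end{equation}
for some $\alpha\in(0,1]$ and $C>0$.

\begin{theorem}\label{thm:smooth}
Let $\omega$ be a modulus, and let $X$, $Y$ and the class $\calS$ be as in one of
the following cases:
\begin{itemize}
\item[(a)] $X$ is any normed space, $Y=\R$, and $\calS=\lip(X)$;
\item[(b)] $X$ is a separable normed space with a Lipschitz bump function of
 class $C^k$, $k\in\N\cup\{\infty\}$, $Y=\R$, and $\calS=C^k(X)\cap\lip(X)$;
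\item[(c)] $X$ has an equivalent norm satisfying \eqref{eq:norm}, $Y=\R$, and
 $\calS=C^{1,\alpha}(X)\cap\lip(X)$;
\item[(d)] $X=\R^n$ or $X=c_0(\calA)$ for a set $\calA$, $Y$ is a Banach space,
 and $\calS=C^\infty(X,Y)$;
\item[(e)] $X=c_0(\calA)$, $Y=\R$, and $\calS=C^\infty(X)\cap\lip(X)$.
\end{itemize}
Then
\begin{itemize}
\item[(i)] $\overline{\calS\cap\VC_{\op{small}}(X,Y)}=\VC_{\op{small}}(X,Y)$,
\item[(ii)] $\overline{\calS_{\op{bs}}\cap\VC_{\op{small}}(X,Y)}=\VC(X,Y)$.
\end{itemize}
\end{theorem}

By \eqref{eq:mod}, a Lipschitz map lies in $\VC_{\op{small}}$ as soon as it is
bounded or belongs to $\Ho$. Moreover, the members of
$C^{1,\alpha}_{\op{bs}}(X)$ and of $C_c^\infty(\R^n,Y)$ are Lipschitz. Hence
Theorem~\ref{thm:smooth} contains Theorems 1.3--1.6, 3.3 and 3.12 of \cite{MO}.
The only approximation result that we quote is a theorem of H\'ajek and Johanis
on uniform approximation. It enters in case (b) alone, where \cite{MO} quotes it
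too. We do not revisit the comparison with mean oscillation conditions in
\cite[Theorem 1.9]{MO}, whose proof does not involve approximation.

\section{Bounded support approximation}\label{sec:bs}

\begin{proof}[Proof of Theorem \ref{thm:bs}]
Let $g\in\VC_{\op{small}}$ have bounded support. Then $g$ satisfies the far
condition trivially, and it satisfies the large condition because $g$ is bounded
and $\omega(t)\to\infty$. Each of the three conditions passes to limits, since
$\osc^\omega_{(x,y)}(f)\le\osc^\omega_{(x,y)}(g)+\|f-g\|_{\Ho}$. This proves the
inclusion ``$\supset$''.

Conversely, let $f\in\VC$ and $\varepsilon>0$. By the far condition there is
$R>0$ such that
\begin{equation}\label{eq:far}
 |f(u)-f(v)|\le\varepsilon\,\omega(\|u-v\|)\qquad
 \text{if } u\ne v \text{ and } \|u\|,\|v\|\ge R.
\end{equation}
With $A=\sup_{B(0,R)}|f|$, we have
\begin{equation}\label{eq:ray}
 |f(x)|\le A+\Big(1+\frac{\|x\|}{t}\Big)\varepsilon\,\omega(t)
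 \qquad\text{for all } x\in X \text{ and all } t>0.
\end{equation}
This is clear if $\|x\|\le R$. Otherwise, cut the segment from $Rx/\|x\|$ to $x$
into $\lceil\|x\|/t\rceil$ equal pieces, each of length at most $t$, and apply
\eqref{eq:far} to every piece.

Let $M\ge R$ and $h=f-\chi_Mf$. Take distinct points $x,y$, labelled so that
$\|y\|\le\|x\|$, and put $t=\|x-y\|$. Then
\[
 h(x)-h(y)=\big(1-\chi_M(y)\big)\big(f(x)-f(y)\big)
           +\big(\chi_M(y)-\chi_M(x)\big)f(x).
\]
The first term vanishes unless $\|x\|\ge\|y\|>M$, so by \eqref{eq:far} its norm
is at most $\varepsilon\omega(t)$. The second term vanishes unless $\|y\|<2M$.
In that case $\|x\|\le 2M+t$, and by \eqref{eq:ray} its norm is at most
\[
 \min\Big\{1,\frac tM\Big\}
 \Big(A+\Big(2+\frac{2M}{t}\Big)\varepsilon\,\omega(t)\Big)
 \le A\min\Big\{1,\frac tM\Big\}+4\varepsilon\,\omega(t).
\]
Dividing by $\omega(t)$, we obtain for every $T>0$
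\begin{equation}\label{eq:main}
 \|f-\chi_Mf\|_{\Ho}
 \le5\varepsilon+A\sup_{t>0}\frac{\min\{1,t/M\}}{\omega(t)}
 \le5\varepsilon+\frac{A}{\omega(T)}+\frac AM\sup_{0<t\le T}\frac{t}{\omega(t)}.
\end{equation}
The last supremum is finite by \eqref{eq:mod} and monotonicity. Letting
$M\to\infty$, then $T\to\infty$, and finally $\varepsilon\to0$, we conclude that
$\|f-\chi_Mf\|_{\Ho}\to0$.

The map $\chi_Mf$ has bounded support, and it lies in $\Ho$ by \eqref{eq:main}.
For $x,y,t$ as above,
\begin{align*}
 |(\chi_Mf)(x)-(\chi_Mf)(y)|
 &\le\chi_M(x)|f(x)-f(y)|+|\chi_M(x)-\chi_M(y)|\,|f(y)|\\
 &\le|f(x)-f(y)|+\frac tM\sup_{B(0,2M)}|f|.
\end{align*}
As $t\to0$, both terms are $o(\omega(t))$ uniformly in $x,y$, by the small
condition and \eqref{eq:mod}. Thus $\chi_Mf$ belongs to $\VC_{\op{small}}$, and
in particular it is continuous.
\end{proof}

\begin{remark}
Only \eqref{eq:far} was used to reach \eqref{eq:main}. For any $f\in\Ho$, let
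$d(f)$ be the limit in the definition of the far condition. We may take any
$\varepsilon>d(f)$ above, and subtracting a boundedly supported map from $f$ does
not change $d(f)$. Therefore
\[
 d(f)\le\inf\big\{\|f-g\|_{\Ho}:g\in\Ho_{\op{bs}}(X,Y)\big\}\le5\,d(f).
\]
In particular, $\VC_{\op{far}}$ is the closure of $\Ho_{\op{bs}}$. It follows
that the far condition implies the large one. For the moduli of \cite{MO}, this
last fact can also be read from \cite[Lemma 2.2]{MO}.
\end{remark}

\section{Lipschitz and smooth approximation}\label{sec:smooth}

In this section we prove Theorem~\ref{thm:smooth}. The minimal modulus of
continuity of a map $f$ is
\[
 \omega_f(t)=\sup\{|f(x)-f(y)|:\|x-y\|\le t\}.
\]
As $\omega$ is non-decreasing, a map $f\in\Ho$ lies in $\VC_{\op{small}}$ exactly
when $\omega_f(t)=o(\omega(t))$ as $t\to0$. The next lemma isolates a standard
splitting of scales, which appears several times in \cite{MO}.

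\begin{lemma}\label{lem:dom}
Let $f\in\VC_{\op{small}}(X,Y)$. Suppose that $g_j\to f$ uniformly, and that
$\omega_{g_j}(t)\le K(\omega_f(t)+t)$ with $K$ independent of $j$ and $t$. Then
$\|g_j-f\|_{\Ho}\to0$, and $g_j\in\VC_{\op{small}}$ for large $j$.
\end{lemma}

\begin{proof}
For every $\delta>0$,
\[
 \|g_j-f\|_{\Ho}\le(K+1)\sup_{0<t\le\delta}\frac{\omega_f(t)+t}{\omega(t)}
 +\frac{2\|g_j-f\|_\infty}{\omega(\delta)}.
\]
Let $j\to\infty$ and then $\delta\to0$. In particular $g_j\in\Ho$ for large $j$,
and the bound on $\omega_{g_j}$ gives the small condition.
\end{proof}

We will use the lemma to establish the following, one case at a time.

\begin{proposition}\label{prop:both}
In each of the cases {\rm(a)--(e)}, every $f\in\VC_{\op{small}}(X,Y)$ admits a
sequence $g_j\in\calS\cap\VC_{\op{small}}$ with
$\|g_j-f\|_\infty+\|g_j-f\|_{\Ho}\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:smooth}, given Proposition \ref{prop:both}]
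Part (i) follows because $\VC_{\op{small}}$ is closed. For (ii),
Theorem~\ref{thm:bs} gives ``$\subset$''. It also reduces ``$\supset$'' to
approximating a map $f\in\VC_{\op{small}}$ that vanishes outside some ball
$B(0,M)$.

Apply the proposition, with $Y=\R$, to the bounded Lipschitz function $\chi_M$.
This gives a real-valued $\psi\in\VC_{\op{small}}$ that has the regularity
defining $\calS$ and satisfies $\|\psi-\chi_M\|_\infty<1/3$. Let
$\theta:\R\to[0,1]$ be $C^\infty$, equal to $0$ on $(-\infty,1/3]$ and to $1$ on
$[2/3,\infty)$. Then $\varphi=\theta\circ\psi$ lies in $\VC_{\op{small}}$,
vanishes outside $B(0,2M)$, and satisfies $\varphi f=f$.

Now take the maps $g_j$ given by the proposition for $f$. They are bounded for
large $j$, and then $\varphi g_j\in\calS_{\op{bs}}$ by the chain and product
rules. In case (c) we use here that bounded Lipschitz functions are
$\alpha$-H\"older, as are products of bounded $\alpha$-H\"older maps. For bounded
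$u$ we have $\omega_{\varphi u}\le\omega_u+\|u\|_\infty\,\omega_\varphi$. Taking
$u=g_j$ shows that $\varphi g_j\in\VC_{\op{small}}$, and taking $u=g_j-f$ gives
\[
 \|\varphi g_j-f\|_{\Ho}\le\|g_j-f\|_{\Ho}+\|g_j-f\|_\infty\|\varphi\|_{\Ho}\to0.
 \qedhere
\]
\end{proof}

\subsection{Lipschitz approximation and separable spaces}

\begin{proof}[Proof of Proposition \ref{prop:both} in cases {\rm(a)} and {\rm(b)}]
(a) As in \cite[Lemma 3.1]{MO}, we use the classical infimal convolution
\[
 g_j(x)=\inf_{y\in X}\{f(y)+j\|x-y\|\}=\inf_{z\in X}\{f(x+z)+j\|z\|\}.
\]
Subdividing a segment gives $\omega_f(s)\le(1+s/\delta)\omega_f(\delta)$ for
$s,\delta>0$. Hence $f-\omega_f(\delta)\le g_j\le f$ once
$j\ge\omega_f(\delta)/\delta$, and so $g_j\to f$ uniformly. The first formula
shows that $g_j$ is $j$-Lipschitz, and the second that
$\omega_{g_j}\le\omega_f$. Now apply Lemma~\ref{lem:dom}.

(b) By (a), we may assume that $f$ is Lipschitz. H\'ajek and Johanis
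\cite[Corollary 15]{HJ10} proved the following: \emph{if $X$ is a separable normed
space with a Lipschitz bump function of class $C^k$, then there is a constant
$\lambda$ such that every $L$-Lipschitz function $X\to\R$ is a uniform limit of
$\lambda L$-Lipschitz functions of class $C^k$.} Lemma~\ref{lem:dom} applies to
such a sequence.
\end{proof}

\subsection{Approximation in super-reflexive spaces}
In case (c) we may again assume that $f$ is Lipschitz. Renorming preserves the
class $C^{1,\alpha}$ and changes Lipschitz constants by a bounded factor. So case
(c) follows from Lemma~\ref{lem:dom} and the next lemma.

The lemma is due to Johanis \cite{J}, and to Lasry and Lions \cite{LL} in Hilbert
spaces. A version with a larger Lipschitz constant is \cite[Theorem 3.8]{MO}. We
include a proof for completeness. It follows Johanis' plan of combining infimal
convolution with an insertion argument of Ilmanen type, and the insertion uses a
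largest semiconvex minorant, as in Kry\v{s}tof \cite{K} and Azagra and Mudarra
\cite{AM}.

\begin{lemma}
Let the norm of $X$ satisfy \eqref{eq:norm}, let $f:X\to\R$ be $L$-Lipschitz, and
let $\varepsilon>0$. Then there is an $L$-Lipschitz $g\in C^{1,\alpha}(X)$ with
$\|f-g\|_\infty\le\varepsilon$.
\end{lemma}

\begin{proof}
Write $p=1+\alpha$ and $\Delta_zw(x)=w(x+z)+w(x-z)-2w(x)$. Choose $N>0$ with
$Ls\le\varepsilon+Ns^p$ for all $s\ge0$, put $K=NC$, and define
\[
 u(x)=\inf_{y\in X}\{f(y)+N\|x-y\|^p\}+\varepsilon,\qquad
 v(x)=\sup_{y\in X}\{f(y)-N\|x-y\|^p\}-\varepsilon.
\]
Then $f-\varepsilon\le v\le f\le u\le f+\varepsilon$, and the substitution
$y=x+z$ shows that $u$ and $v$ are $L$-Lipschitz. Upper bounds for $\Delta_z$
pass to infima and lower bounds pass to suprema. Hence \eqref{eq:norm} gives
$\Delta_zu\le K\|z\|^p$ and $\Delta_zv\ge-K\|z\|^p$.

Let $\mathcal H$ be the family of $L$-Lipschitz functions $w\le u$ such that
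$\Delta_zw\ge-K\|z\|^p$ for all $z$. It contains $v$, and it contains its own
pointwise supremum $g$. Thus $v\le g\le u$, so $\|f-g\|_\infty\le\varepsilon$.
For fixed $z$, the function
\[
 w=\tfrac12\big(g(\cdot+z)+g(\cdot-z)-K\|z\|^p\big)
\]
lies below $u$, because $g\le u$ and $\Delta_zu\le K\|z\|^p$. It inherits from
$g$ the other two conditions defining $\mathcal H$. So $w\le g$, and consequently
\begin{equation}\label{eq:second}
 |\Delta_zg(x)|\le K\|z\|^p,\qquad x,z\in X.
\end{equation}

We recall why this implies $g\in C^{1,\alpha}$. Fix $x$ and put
$\ell_j(z)=2^j\big(g(x+2^{-j}z)-g(x)\big)$ for $j\ge0$. By \eqref{eq:second},
both $|\ell_j(z)-\ell_{j+1}(z)|$ and $\|\Delta_z\ell_j\|_\infty$ are at most
$K2^{-j\alpha}\|z\|^p$. So $\ell_j$ converges pointwise to an $L$-Lipschitz
function $\ell$ with $\ell(0)=0$ and $\Delta_z\ell=0$ for all $z$. Such a
function is linear. Summing over $j$ shows that $\ell=Dg(x)$, with
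\[
 |g(x+z)-g(x)-Dg(x)z|\le K'\|z\|^p,\qquad K'=K/(1-2^{-\alpha}).
\]
Finally, let $\|z\|=\|x-y\|$. Use this estimate at $y$ with increment $z$, and at
$x$ with increments $y-x$ and $y-x+z$. We get
$|(Dg(x)-Dg(y))z|\le6K'\|z\|^p$, and so
$\|Dg(x)-Dg(y)\|_{X^*}\le6K'\|x-y\|^\alpha$.
\end{proof}

\subsection{Banach-valued mappings on \texorpdfstring{$\R^n$ and $c_0$}{Rn and c0}}
The construction on $c_0(\calA)$ is that of H\'ajek and Johanis \cite{HJ09},
which is also the one used in \cite{MO}.

\begin{proof}[Proof of Proposition \ref{prop:both} in cases {\rm(d)} and {\rm(e)}]
It is enough to find, for each $r>0$, a map $g\in C^\infty(X,Y)$ with
\begin{equation}\label{eq:c0}
 \omega_g\le\omega_f,\qquad \|g-f\|_\infty\le\omega_f(4r).
\end{equation}
Indeed, Lemma~\ref{lem:dom} then gives (d). In case (e) we may take $f$ Lipschitz
by (a), and then $g$ is Lipschitz as well. On $\R^n$, convolution with a smooth
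probability density supported in $B(0,r)$ gives \eqref{eq:c0}.

On $X=c_0(\calA)$, define $\sigma:X\to X$ by
$\sigma(x)_a=\op{sgn}(x_a)\max\{|x_a|-3r,0\}$. This map is $1$-Lipschitz and moves
each point by at most $3r$. Let $\eta$ be a smooth probability density supported
in $[-r,r]$. For finite $F\subset\calA$, identify $\R^F$ with the vectors
supported in $F$, and set
\[
 g_F(x)=\int_{\R^F}f\big(\sigma(x-u)\big)\prod_{a\in F}\eta(u_a)\ud u,
 \qquad g_\emptyset=f\circ\sigma.
\]
The integrand is continuous with compact support, so the Bochner integral exists.
Each $g_F$ is an average of maps satisfying \eqref{eq:c0}, and so satisfies
\eqref{eq:c0} too.

Given $x\in X$, the set $E=\{a:|x_a|\ge r\}$ is finite. If $z\in B(x,r)$ and
$\|u\|\le r$, then $\sigma(z-u)$ is supported in $E$. Hence, for every finite
$F\supset E$,
\[
 g_F(z)=\int_{\R^E}f\big(\sigma(v)\big)\prod_{a\in E}\eta(z_a-v_a)\ud v,
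 \qquad z\in B(x,r).
\]
The right-hand side does not depend on $F$, and it is a $C^\infty$ function of
finitely many coordinates of $z$. The net $(g_F)$, ordered by inclusion, is
therefore eventually constant near each point. Its limit $g$ is $C^\infty$ and
satisfies \eqref{eq:c0}.
\end{proof}

\end{document}
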